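# Uniform homogeneous models for Fano threefolds, and their failure from dimension 27

Claude

*Autonomous unpublished manuscript*

**Abstract.** Coates, Corti, Galkin and Kasprzyk describe Fano threefolds as zero loci of homogeneous bundles on GIT quotients. We show that for 101 of the 105 families, *every* member is cut out by a section of one fixed completely reducible, globally generated bundle on a product of Grassmannians. This was known for the general member of 85 families. Two more families have models on products of flag varieties, and all 105 have a single model on a smooth GIT quotient. We also lower the dimension in which such descriptions fail from 66 to 27.

## 1. Known and new results

We work over $\mathbb C$, and Fano varieties are smooth. A section $s$ of a vector bundle $E$ is *transverse* if its zero scheme $Z(s)$ is smooth of codimension $\operatorname{rk}E$. A *model* of $X$ is an isomorphism $X\cong Z(s)$, where

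- $F=V/\!/G$ is a projective GIT quotient of a representation of $G=\prod \mathrm{GL}_{k_i}$,
- $E\to F$ is a vector bundle induced by a representation of $G$, and
- $s$ is a transverse section of $E$.

Projectivity and transversality are implicit in [CCGK], where unirationality of moduli is deduced from the existence of models.

We number the families as in [DFT]. Thus 1-11 is the sextic in $\mathbb P(1,1,1,2,3)$, 2-1 is its blow-up, and 4-13 is the family from the erratum to [MM].

**Previous results.**

1. Theorem A.1 of [CCGK] says that Fano threefolds are zero loci of this kind. The models given there are designed to compute a deformation invariant, and some omit special members, for instance in 1-5 and 2-6. Several of the ambient spaces are singular.
2. De Biase, Fatighenti and Tanturri [DFT, Theorems 1.1, 1.2] realize the *general* member of each family on a product of possibly weighted Grassmannians. They avoid weights for 102 families. For five families they use a section that exists only on an intermediate subvariety. They reach their "gold standard", a completely reducible globally generated bundle, for 85 families.
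3. For prime threefolds of genus at least 6, Mukai's description of every member is proved in [BKM].
4. The analogue of Theorem A.1 fails in dimension 66 [CCGK]. The same argument combined with [FJP] gives 63.

**Theorem 1.** *For each of the 105 families of Fano threefolds there are a smooth projective variety $F$ and a globally generated vector bundle $E$ on $F$, depending only on the family, with the following property. The members of the family are exactly the Fano varieties $Z(s)$ with $s\in H^0(F,E)$ transverse. The pair $(F,E)$ can be chosen in each of the following ways.*

*(a) For all 105 families, $F=V/\!/G$ with $G=\prod\mathrm{GL}_{k_i}$ acting freely on the semistable locus, and $E$ is induced by a representation of $G$.*

*(b) For the 103 families other than 1-11 and 2-1, $F$ is a product of flag varieties and $E$ is homogeneous. This covers every Fano threefold with very ample anticanonical bundle.*

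*(c) For the 101 families other than 1-11, 2-1, 4-12 and 5-1, $F$ is a product of ordinary Grassmannians and $E$ is homogeneous and completely reducible.*

In particular, all members of a family occur as fibres of one smooth family over an open subset of an affine space. This strengthens the unirationality of moduli noted in [CCGK].

**Theorem 2.** *For every $n\ge 27$ there is an $n$-dimensional Fano manifold that has no model.*

We do not decide whether the exceptions in (b) and (c) are necessary. The existence of models in dimensions $4,\dots,26$ remains open.

The transverse sections of $E$ form a connected open set, so their zero loci are deformation equivalent. To prove Theorem 1 it therefore suffices to realize every member of a family with the same $(F,E)$. We use the classification in the form that every Fano threefold is isomorphic to one described in [IP], [BKM] or the tables of [MM].

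## 2. Operations on zero loci

Write $\mathcal S$ and $\mathcal Q$ for the tautological sub- and quotient bundles on a Grassmannian. Write $\mathbb P(B)=\operatorname{Proj}\operatorname{Sym}B$, with tautological quotient line bundle $\xi$.

Let $F$ be a product of flag varieties, homogeneous under a product of special linear groups. Call a bundle on $F$ *positive* if it is a direct sum of globally generated irreducible homogeneous bundles. Trivial bundles are positive, and so are tensor products of positive bundles.

A *presentation* of $Y$ is an identification $Y=Z(s)$, where $s$ is a transverse section of a globally generated homogeneous bundle $E$ on $F$. It is *standard* if $F$ is a product of Grassmannians and $E$ is positive. A section over $Y$ of a positive bundle is *ambient* if it extends to $F$.

**Lemma 3.** *If $A$ and $B$ are positive, then $H^0(F,A)\otimes H^0(F,B)\to H^0(F,A\otimes B)$ is surjective.*

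*Proof.* Write $A\otimes B=\bigoplus M_\mu\otimes E_\mu$, with the $E_\mu$ distinct irreducible bundles and the $M_\mu$ vector spaces. By Borel–Weil, the $H^0(E_\mu)$ are distinct irreducible representations. So the image is $\bigoplus M'_\mu\otimes H^0(E_\mu)$ for some subspaces $M'_\mu\subset M_\mu$. The image generates $A\otimes B$, hence $M'_\mu=M_\mu$. ∎

The next lemma avoids the non-split extensions used in [DFT]. It first makes $B$ tautological on an auxiliary Grassmannian. Compare the embedding of quiver flag varieties in [Ka].

**Lemma 4.** *Let $Y\subset F$ be a presentation and let $B$ be positive. Then $\mathbb P(B|_Y)$ has a presentation in which $\xi$ is positive. For positive $A$, every ambient section of $A\otimes\operatorname{Sym}^kB$ defines an ambient section of $A\otimes\xi^k$.*

*Proof.* Put $H=H^0(F,B)$ and $r=\operatorname{rk}B$. Let $\mathrm{Gr}$ be the Grassmannian of rank $r$ quotients of $H$. On $F\times\mathrm{Gr}\times\mathbb P(H)$, the compositions
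$$\mathcal S\to H\otimes\mathcal O\to B,\qquad \mathcal S\to H\otimes\mathcal O\to\mathcal O(1)$$
are sections of the positive bundles $\mathcal S^\vee\otimes B$ and $\mathcal S^\vee\otimes\mathcal O(1)$.

Over $Y$, the zero scheme of the first is the graph of the classifying map $Y\to\mathrm{Gr}$, times $\mathbb P(H)$. The second then cuts out $\mathbb P(B|_Y)$. This is smooth of codimension $(\dim H-r)(r+1)$ in $Y\times\mathrm{Gr}\times\mathbb P(H)$, which is the total rank of the two bundles.

The last assertion holds because $H^0(A)\otimes\operatorname{Sym}^kH\to H^0(A\otimes \operatorname{Sym}^kB)$ is onto by Lemma 3. ∎

We can also take products of presentations, and transverse zero loci of ambient sections of positive bundles. This gives the following operations on a presented variety $Y$. The underlying descriptions of blow-ups are classical; see [CCGK, Lemma E.1] and [DFT, §2].

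**(D) Double covers.** Let $L$ be a positive line bundle, and let $f$ be an ambient section of $L^2$ with smooth zero divisor. Let $z\in H^0(\xi)$ and $t\in H^0(\xi\otimes L^{-1})$ be the fibre coordinates on $\mathbb P(\mathcal O\oplus L)$. The double cover branched along $f=0$ is cut out by $z^2-ft^2$, which is an ambient section of $\xi^2$.

**(R) Determinantal centres.** Let $C\subset Y$ be smooth of codimension two. Suppose there is an exact sequence
$$0\to A\xrightarrow{\varphi}B\to I_C\otimes N\to0$$
with $A^\vee$ and $B$ positive, $\varphi$ ambient, and $N$ a line bundle. Since $C$ is a local complete intersection, $\operatorname{Bl}_CY=\mathbb P(I_C)$. This is the zero scheme in $\mathbb P(B)$ of the ambient section of $A^\vee\otimes\xi$ given by $\varphi$. It is smooth of codimension $\operatorname{rk}A$.

By Hilbert–Burch, such a sequence exists whenever $\operatorname{rk}B=\operatorname{rk}A+1$ and the maximal minors of $\varphi$ define $C$.

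**(C) Complete intersection centres.** Say that $C$ has *type* $(L,M)$ if it is cut out by ambient sections of positive line bundles $L$ and $M$. Then (R) applies with $A=\mathcal O$ and $B=L\oplus M$.

**(Z) Linear centres.** Let $Z$ be cut out transversally by $c$ ambient sections of a positive line bundle $L$. Then $\operatorname{Bl}_ZY\subset Y\times\mathbb P^{c-1}$ is the zero scheme of the induced section of $L\boxtimes\mathcal Q$. The coordinates of $\mathbb P^{c-1}$ restrict to the given sections divided by the equation $e$ of the exceptional divisor.

Each operation multiplies $F$ by Grassmannians and adds a positive summand to $E$. It therefore preserves standardness, and ambient sections stay ambient. **The new pair $(F,E)$ depends only on the old pair and the bundles used, and not on the sections.**

Disjoint centres can be blown up one after another. Indeed, the sequence in (R) stays exact after pullback along a blow-up with centre disjoint from $C$, because away from $C$ it is an exact sequence of vector bundles.

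We need two more elementary facts.

**Lemma 5.** *Let $Z\subset Y$ be smooth, and let $Y'=Z(f_1,\dots,f_r)$ be a transverse intersection of divisors. Suppose $f_1,\dots,f_a$ vanish on $Z$, while $f_{a+1},\dots,f_r$ cut $Z$ transversally in $C$. Then $\operatorname{Bl}_CY'\subset\operatorname{Bl}_ZY$ is cut out transversally by $f_1/e,\dots,f_a/e,f_{a+1},\dots,f_r$.*

*Proof.* Near a point of $C$, the $f_i$ are part of a coordinate system in which $Z$ is a coordinate subspace. The claim is then immediate in the charts of the blow-up. ∎

On $\mathbb P(\mathcal O\oplus L)$ over a smooth surface, put $S_+=\{z=0\}$ and $S_-=\{t=0\}$. Their normal bundles are $L$ and $L^{-1}$.

**Lemma 6.** *Let $D=\{d=0\}$ be a smooth curve on the surface. The blow-up of $\mathbb P(\mathcal O\oplus L)$ along $D\subset S_-$ is isomorphic to the blow-up of $\mathbb P(\mathcal O\oplus L(D))$ along $D\subset S_+$.*

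*Proof.* Both are the hypersurface $d\,z\,t'=t\,z'$ in the fibre product of the two bundles. ∎

## 3. Picard rank one

Write $Q$ for the quadric threefold and $B_d$ for the del Pezzo threefold of degree $d$. We present $Q$ as a hyperplane section of $\mathrm{Gr}(2,4)$. All sections of $\mathcal O_Q(k)$ and of the spinor bundle $\mathcal S^\vee|_Q$ are then ambient.

Every member of 1-3, 1-4, 1-13, 1-14 or 1-17 is a complete intersection in projective space. The families 1-1 and 1-12 are double covers of $\mathbb P^3$, so (D) applies. By [IP] and [BKM, Theorem 1.1], every member of the following families is a zero locus as indicated.

| Family | $F$ | $E$ |
|---|---|---|
| 1-15 | $\mathrm{Gr}(2,5)$ | $\mathcal O(1)^{\oplus3}$ |
| 1-7 | $\mathrm{Gr}(2,6)$ | $\mathcal O(1)^{\oplus5}$ |
| 1-8 | $\mathrm{Gr}(3,6)$ | $\Lambda^2\mathcal S^\vee\oplus\mathcal O(1)^{\oplus3}$ |
| 1-9 | $\mathrm{Gr}(2,7)$ | $\Lambda^4\mathcal Q\oplus\mathcal O(1)^{\oplus2}$ |
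| 1-10 | $\mathrm{Gr}(3,7)$ | $(\Lambda^2\mathcal S^\vee)^{\oplus3}$ |

**Family 1-2.** Put $Y=\mathbb P^4$ and $L=\mathcal O(2)$. A member is either a divisor $f=0$ with $f\in H^0(L^2)$, or a double cover of a divisor $q=0$, $q\in H^0(L)$, branched along $f=0$. In $\mathbb P(\mathcal O\oplus L)$ these are
$$z=z^2-ft^2=0\qquad\text{and}\qquad qt=z^2-ft^2=0 .$$
Both are zero loci of ambient sections of $\xi\oplus\xi^2$.

**Family 1-5.** By [BKM], every member is the intersection of the cone over $\mathrm{Gr}(2,5)$ with three hyperplanes and a quadric that misses the vertex. It is therefore a zero locus of $\xi^{\oplus3}\oplus\xi^2$ on $\mathbb P(\mathcal O\oplus\mathcal O(1))$ over $\mathrm{Gr}(2,5)$.

**Family 1-6.** By [BKM], every member is a transverse intersection $X=\Sigma\cap\mathbb P^8$, where $\Sigma\subset\mathbb P^{15}$ is the spinor tenfold. Let $\dim V=5$. In coordinates $(a,\omega,v)\in\mathbb C\oplus\Lambda^2V\oplus V^\vee$, with $V^\vee\cong\Lambda^4V$, the equations of $\Sigma$ are [Mu]
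$$av=\tfrac12\,\omega\wedge\omega,\qquad v\lrcorner\,\omega=0 .$$

The $\mathrm{Spin}_{10}$-orbit of the hyperplane $a=0$ is the dual spinor tenfold. It meets the $\mathbb P^6$ of hyperplanes containing $\mathbb P^8$, because $10+6\ge15$. So we may assume that $a=0$ is one of the seven equations of $X$.

At a point $(0,0,v)$, the tangent space of $\Sigma$ lies in $a=0$. By transversality, $X$ contains no such point.

On the locus $a=0$, $\omega\neq0$, the equations say that $\omega\in\Lambda^2U$ for a unique $U\in\mathrm{Gr}(2,V)$, and that $v\in U^\perp$. Hence the natural map
$$\mathbb P_{\mathrm{Gr}(2,5)}(\mathcal O(1)\oplus\mathcal Q)\longrightarrow\Sigma\cap\{a=0\}$$
is an isomorphism over $\omega\ne0$. So $X$ is cut out of this ninefold by six ambient sections of $\xi$, and Lemma 4 applies.

This gives standard presentations for 16 families.

## 4. Higher Picard rank

We use additive notation for line bundles. The letters $a,b,c$ denote hyperplane classes of factors $\mathbb P^1$, the letters $h,h'$ those of factors $\mathbb P^2$, and $H$ that of $\mathbb P^3$. Let $W\subset\mathbb P^2\times\mathbb P^2$ be the smooth divisor of class $h+h'$.

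### 4.1. Direct constructions (19 families)

- The families 2-34, 2-36, 3-27, 3-28 and 3-31 are products of projective spaces and of bundles $\mathbb P(\mathcal O\oplus L)$ with $L$ positive.
- The threefold $B_7$ (2-35) is the blow-up of $\mathbb P^3$ at a point. The threefold 3-19 is the blow-up of $Q$ at its transverse intersection with a line. In both cases apply (Z), which adds a factor $\mathbb P^2$ with class $h$.
- The families 2-2, 2-18, 3-1 and 2-8 come from (D). The pairs $(Y,L)$ are $(\mathbb P^1\times\mathbb P^2,a+2h)$, $(\mathbb P^1\times\mathbb P^2,a+h)$, $((\mathbb P^1)^3,a+b+c)$ and $(B_7,H+h)$.
- Both types in 2-6 are treated as in 1-2, with $Y=\mathbb P^2\times\mathbb P^2$ and $L=h+h'$.
- The families 2-24, 2-32, 3-3, 3-17 and 4-1 consist of divisors in products of projective spaces.
- A member of 3-2 is a divisor of class $2\xi+b$ in $\mathbb P(\mathcal O(a+b)\oplus\mathcal O^{\oplus2})$ over $\mathbb P^1\times\mathbb P^1$. A member of 3-8 is a divisor of class $\xi+2h$ in $\mathbb P_{\mathbb P^1}(\mathcal O\oplus\mathcal O(1))\times\mathbb P^2$. Their equations are ambient by Lemma 4.

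### 4.2. Complete intersection centres (32 families)

Every member of the following families is obtained by (C). In the first three rows the entries are degrees.

| Base | Family and type of the centre |
|---|---|
| $\mathbb P^3$ | 2-4: $(3,3)$; 2-15: $(2,3)$; 2-25: $(2,2)$; 2-28: $(1,3)$; 2-30: $(1,2)$; 2-33: $(1,1)$ |
| $Q$ | 2-7: $(2,2)$; 2-23: $(1,2)$; 2-29: $(1,1)$ |
| $B_2,B_3,B_4,B_5$ | 2-3, 2-5, 2-10, 2-14 respectively: $(1,1)$ |
| 2-18 | 3-4: $(h,h)$ |
| $W$ | 3-7: $(h+h',h+h')$; 3-24: $(h,h)$ |
| $\mathbb P^1\times\mathbb P^2$ | 3-21: $(h,a+2h)$; 3-22: $(a,2h)$ |
| $(\mathbb P^1)^3$ | 4-8, 4-6, 4-3, 4-13: $(a+b,ka+c)$ for $k=0,1,2,3$ |
| $B_7$ | 3-11: $(H+h,H+h)$; 3-23: $(h,H+h)$; 3-30: $(h,h)$ |
| 3-19 | 4-4: $(h,h)$ |
| $\mathbb P_{\mathbb P^2}(\mathcal O\oplus\mathcal O(2h))$ | 3-9: $(\xi,4h)$; 3-29: $(\xi,h)$ |
| $\mathbb P_{\mathbb P^1\times\mathbb P^1}(\mathcal O\oplus\mathcal O(a+b))$ | 4-2: $(\xi,2a+2b)$; 4-11: $(\xi,a)$; 5-2: $(\xi,2a)$ |
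| $\mathbb P_{\mathbb P^1\times\mathbb P^1}(\mathcal O\oplus\mathcal O(b))$ | 4-9: $(\xi,a)$ |

All sections of the listed bundles are polynomials in the coordinates of these presentations, so they are ambient. Most entries restate [MM]. The others are justified as follows.

*3-21.* A curve of bidegree $(2,1)$ is the graph of a degree two map from a line in $\mathbb P^2$ to $\mathbb P^1$.

*4-8, 4-6, 4-3, 4-13.* A curve of tridegree $(1,1,k)$ is the graph, over the first factor, of an isomorphism to the second factor and a degree $k$ map to the third.

*3-23, 3-30, 4-4.* The centre is the strict transform of a conic or line through the blown-up points. Apply Lemma 5 to its two equations.

*3-29, 4-11, 4-9, 5-2.* In [MM] these are blow-ups along a curve $D$ contained in an exceptional divisor. In each case the base is $\mathbb P(\mathcal O\oplus L)$ and the exceptional divisor is $S_-$:

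| Family | Base | $L$ | $D$ |
|---|---|---|---|
| 3-29 | $B_7$ | $h$ | $h$ |
| 4-11 | $\mathbb P^1\times\mathbb F_1$ | $b$ | $a$ |
| 4-9 | 3-25 | $b-a$ | $a$ |
| 5-2 | 3-25 | $b-a$ | $2a$ |

Here 3-25 is the blow-up of $\mathbb P^3$ along skew lines $\ell_1,\ell_2$. It is a $\mathbb P^1$-bundle over $\ell_1\times\ell_2$, and the exceptional divisor over $\ell_1$ has normal bundle $a-b$. Lemma 6 now gives the entries of the first table.

### 4.3. Strict transforms (4 families)

For a line on $B_3$ (2-11) or on $B_4$ (2-19), blow up the line in the ambient projective space by (Z), and apply Lemma 5.

For a conic on $B_4$ (2-16), blow up its plane instead. The plane does not lie in $B_4$. So one quadric of the pencil contains the plane, and another cuts out the conic on it. Lemma 5 applies again.

In these three cases each $f/e$ is ambient. Indeed $f=\sum x_ig_i$, where the $x_i$ are the linear forms defining the centre.

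For 2-26, let $\ell\subset B_5\subset\mathrm{Gr}(2,V)$ be a line. It lies in a linear space $Z=\{U: v\in U\}\cong\mathbb P^3$. Since $B_5$ contains no plane, $Z\cap B_5=\ell$. So we can choose the three linear equations of $B_5$ such that one vanishes on $Z$ and the other two cut out $\ell$.

The blow-up of $\mathrm{Gr}(2,V)$ along $Z$ is
$$\{(U,U'): U\text{ maps into }U'\}\subset\mathrm{Gr}(2,V)\times\mathrm{Gr}(2,V/v).$$
This is a transverse zero locus of $\mathcal S^\vee\boxtimes\mathcal Q$ [DFT, Lemma 2.2]. The Plücker coordinates of the second factor are the linear forms vanishing on $Z$, divided by $e$. Now apply Lemma 5.

### 4.4. Determinantal centres (12 families)

In each case we find bundles $A,B$ as in (R) that work for *every* admissible curve $C$.

**Curves in $\mathbb P^3$.** For the twisted cubic (2-27), take $A=\mathcal O(-1)^{\oplus2}$ and $B=\mathcal O^{\oplus3}$.

In 2-9, $C$ has degree 7 and genus 5 and is cut out by cubics. Two general such cubics link $C$ to a Cohen–Macaulay curve of degree 2 and arithmetic genus 0, that is, to a plane conic. The mapping cone of the link [PS] resolves $I_C(3)$ with $A=\mathcal O(-1)\oplus\mathcal O(-2)$ and $B=\mathcal O^{\oplus3}$.

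In 2-12, $C$ has degree 6 and genus 3 and is cut out by cubics. It lies on no quadric, since it would otherwise be a complete intersection of type $(2,3)$, which has genus 4. Riemann–Roch gives
$$h^0(\mathcal O_C(1))=4,\qquad h^0(\mathcal O_C(2))=10,\qquad h^1(\mathcal O_C(1))=0 .$$
Thus $I_C$ is 3-regular and $H^1(I_C(k))=0$ for all $k$. Its resolution is therefore linear of length one. This gives $A=\mathcal O(-1)^{\oplus3}$ and $B=\mathcal O^{\oplus4}$.

**Curves in $Q$.** Every line (2-31) is the zero locus of a section of $\mathcal S^\vee$. Take $A=\mathcal O$ and $B=\mathcal S^\vee$.

In 2-21, 2-17 and 2-13, $C$ has genus $g=0,1,2$ respectively, and degree $g+4$. It spans $\mathbb P^4$. For $g=0$ this is part of the definition, and for $g=1,2$ no irreducible quadric surface contains a smooth curve with these invariants. Since $g+4\geq 2g+2$, the curve is projectively normal and its ideal is generated by quadrics [SD].

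Let $B=H^0(I_{C/Q}(2))\otimes\mathcal O=\mathcal O^{\oplus(5-g)}$, and let $A$ be the kernel of $B\to I_{C/Q}(2)$. Then $A$ is locally free, $H^0(A)=0$, and $H^1(A(k))=H^2(A(k))=0$ for all $k$. By Knörrer's theorem [Kn], $A$ is a sum of line bundles and twists of $\mathcal S$. So $A^\vee$ is a sum of bundles $\mathcal O(j)$ with $j\ge1$ and $\mathcal S^\vee(j)$ with $j\ge0$.

For $k\ge0$, Serre duality gives
$$h^0(A^\vee(-k-1))=h^3(A(k-2))=h^1(\mathcal O_C(k)).$$
Taking $k=1$ shows that $A^\vee=\mathcal O(1)^{\oplus\alpha}\oplus(\mathcal S^\vee)^{\oplus\beta}\oplus\mathcal S^\vee(1)^{\oplus\gamma}$. Taking $k=0$ gives $\alpha+4\gamma=g\le2$. Comparing ranks, we get
$$A=\mathcal O(-1)^{\oplus g}\oplus\mathcal S^{\oplus(2-g)}.$$
So $A$ is independent of $C$, its dual is positive, and $A\to B$ is ambient.

**Curves in $B_5\subset\mathrm{Gr}(2,V)$.** Let $\Omega\subset\mathrm{Gr}(2,V)$ be a Schubert variety of codimension two. Its degree $\delta$ is 2 or 3. By Bézout's inequality, every component of the linear section $\Omega\cap B_5$ has degree at most $\delta$. But $B_5$ and all surfaces on it have degree divisible by 5. So $\Omega\cap B_5$ is a Cohen–Macaulay curve of degree $\delta$, and it equals any smooth curve of degree $\delta$ that it contains.

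If $C$ is a conic (2-22), then $h^0(\mathcal S^\vee|_C)=4$. So some nonzero element of $V^\vee=H^0(\mathcal S^\vee)$ vanishes on $C$. Its zero scheme in $\mathrm{Gr}(2,V)$ has $\delta=2$, so it cuts out $C$ on $B_5$. Take $A=\mathcal O$ and $B=\mathcal S^\vee$.

If $C$ is a twisted cubic (2-20), then $\mathcal S|_C$ has a summand of degree $0$ or $-1$. This summand lies in $V_2\otimes\mathcal O_C$ for some two-dimensional $V_2\subset V$. So $\mathcal S\to(V/V_2)\otimes\mathcal O$ drops rank along $C$. Its degeneracy scheme has $\delta=3$, so it cuts out $C$ on $B_5$. Take $A=\mathcal S$ and $B=\mathcal O^{\oplus3}$.

**Three families of rank three.** The matrices below are those of [CCGK]. We check that they cover all members.

In 3-5, $C\subset\mathbb P^1\times\mathbb P^2$ has bidegree $(5,2)$ and maps isomorphically onto a conic $y=(s_0^2,s_0s_1,s_1^2)$. In the product of $\mathbb P^1$ with this conic, the equation of $C$ has bidegree $(1,5)$. It can be written as $s_1p-s_0q$ with $p,q\in H^0(a+2h)$. Then $C$ is defined by the minors of
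$$\begin{pmatrix}p&y_0&y_1\\ q&y_1&y_2\end{pmatrix}.$$
Take $A=\mathcal O(-h)^{\oplus2}$ and $B=\mathcal O(a+h)\oplus\mathcal O^{\oplus2}$.

In 3-13, both projections embed $C\subset W$ as a conic. The two embeddings differ by a projectivity, so we may assume that $C$ lies in the diagonal $\Delta$. The bilinear form defining $W$ is nondegenerate of rank three, so it is not skew. Hence $W\cap\Delta$ is a conic, and it equals $C$. Take $A=\mathcal O(-h)\oplus\mathcal O(-h')$ and $B=\mathcal O^{\oplus3}$.

In 3-16, $C\subset B_7$ is the strict transform of a twisted cubic through the blown-up point. We may take the standard cubic and the point $[1:0:0:0]$. Write $x_i=es_i$ for $i=1,2,3$. The minors of
$$\begin{pmatrix}x_0&s_1&s_2\\ x_1&s_2&s_3\end{pmatrix}$$
define $C$. This is clear for $e\neq0$. Near $e=0$ we can set $x_0=s_1=1$, and the equations become $s_2=e$, $s_3=e^2$. Take $A=\mathcal O^{\oplus2}$ and $B=\mathcal O(H)\oplus\mathcal O(h)^{\oplus2}$.

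### 4.5. Disjoint centres (18 families)

Each centre below is covered by (Z), (C) or §4.4, so we blow them up in turn.

| Base | Family and centres |
|---|---|
| $\mathbb P^3$ | 3-6: line, elliptic quartic; 3-12: line, twisted cubic; 3-14: plane cubic, point; 3-18: line, conic; 3-25: two lines; 3-26: line, point |
| $Q$ | 3-10: two conics; 3-15: line, conic; 3-20: two lines |
| $W$ | 4-7: curves of types $(h,h)$ and $(h',h')$ |
| $\mathbb P^1\times\mathbb P^2$ | 4-5: curves of types $(h,a+2h)$ and $(h,h)$ |
| $\mathbb P^1\times\mathbb P^2$ | 4-10, 5-3, 6-1, 7-1, 8-1, 9-1, 10-1: respectively $2,\dots,8$ curves of type $(h,h)$ |

We have now treated $16+19+32+4+12+18=101$ families. In each one, the bundles used do not depend on the member. This proves Theorem 1(c).

## 5. Proof of Theorem 1(b) and 1(a)

**Family 4-12.** The unique member $T$ is the blow-up of $\operatorname{Bl}_\ell\mathbb P^3$ along the fibres over two points $P_1,P_2$ of the line $\ell$. View
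$$\operatorname{Bl}_\ell\mathbb P^3=\{(x,\Pi):x\in\Pi\supset\ell\}$$
as a $\mathbb P^2$-bundle over the pencil of planes through $\ell$. The two centres are its disjoint sections $x=P_i$. Therefore
$$T=\{(x,L_1,L_2,\Pi):\ x,P_i\in L_i\subset\Pi\},$$
where the $L_i$ are lines.

Let $F=\mathrm{Fl}(\mathbb C^4)\times\mathrm{Fl}(\mathbb C^4)$, with tautological complete flags $U_\bullet$ and $U'_\bullet$. Put
$$\mathcal G=\operatorname{Hom}(\mathbb C^4,\mathbb C^4)\big/\{\varphi:\varphi(U_1)\subset U_1',\ \varphi(U_3)\subset U_3'\}.$$
This is a globally generated homogeneous bundle of rank 5. The identity map gives a section whose zero scheme is $\{U_1=U'_1,\ U_3=U_3'\}$.

So $T$ is the zero scheme of the section $(\mathrm{id},P_1,P_2)$ of $\mathcal G\oplus\mathbb C^4/U_2\oplus\mathbb C^4/U_2'$. It is smooth of codimension 9, so this is a presentation. The bundle $H=U_1^\vee$ is positive, and all polynomials on $\mathbb P^3$ are ambient.

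**Family 5-1.** A member $X$ is the blow-up of $\operatorname{Bl}_CQ$, with $C$ a conic, along the fibres over three points $P_0,P_1,P_2\in C$.

Blowing up $C$ and then the fibre over $P_0$ is the same as blowing up $P_0$ and then the strict transform $\tilde C$. Indeed, both give the blow-up of the ideal $I_C\cdot\mathfrak m_{P_0}$.

Projection from $P_0$ identifies $\operatorname{Bl}_{P_0}Q$ with $\operatorname{Bl}_\Gamma\mathbb P^3$ for a smooth conic $\Gamma$. The exceptional divisor over $\Gamma$ is the strict transform of the tangent hyperplane section at $P_0$. It does not contain $\tilde C$, and its degree on $\tilde C$ is $2-2=0$. So $\tilde C$ maps isomorphically onto a line $\ell$ disjoint from $\Gamma$.

It follows that $X=\operatorname{Bl}_\Gamma T$. The curve $\Gamma$ has type $(H,2H)$, so (C) applies. This proves (b).

**Proof of (a).** Take a standard pair $(F,E)$ with $F=\prod\mathrm{Gr}(k_i,n_i)$. Each summand of $E$ is a tensor product of Schur functors of the $\mathcal S_i^\vee$ and the $\mathcal Q_i$.

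On $F\times F$, form the same bundle using $\mathcal S_i$ from the first factor and $\mathcal Q_i$ from the second. Add $\bigoplus\mathcal S_i^\vee\boxtimes\mathcal Q_i$, whose tautological section cuts out the diagonal transversally. Sections of $E$ extend from the diagonal by Lemma 3. Finally,
$$F\times F=\bigoplus_i\big(\operatorname{Hom}(\mathbb C^{k_i},\mathbb C^{n_i})\oplus\operatorname{Hom}(\mathbb C^{n_i},\mathbb C^{n_i-k_i})\big)\Big/\!\!\Big/\prod_i(\mathrm{GL}_{k_i}\times\mathrm{GL}_{n_i-k_i}),$$
and the new bundle comes from a representation of this group. This settles 101 families.

For the other four we use smooth projective toric varieties. These are free torus quotients, and their line bundles come from characters.

- **4-12.** The threefold $T$ is toric. Take $E=0$.
- **5-1.** Every member is a divisor of the globally generated class $\xi$ on the toric variety $\mathbb P_T(\mathcal O(H)\oplus\mathcal O(2H))$.
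- **1-11.** Every member is a sextic in $\mathbb P(1,1,1,2,3)$ that misses the two singular points. Take a projective toric resolution that is an isomorphism over the smooth locus, and pull back $\mathcal O(6)$.
- **2-1.** After a linear change of coordinates, the blown-up curve is the transverse intersection of such a sextic with $\{x_1=x_2=0\}$. Blow up this toric subvariety, resolve as before, and pull back $\mathcal O(6)$.

This completes the proof of Theorem 1. ∎

## 6. Proof of Theorem 2

As in [CCGK], the obstruction is a moduli space that is not unirational. We use stable pairs in place of stable bundles. Their moduli spaces remember a line bundle as well as a curve, so genus 10 is enough:

**Theorem** (Farkas–Verra [FV]). *The universal Picard variety $\mathcal P$ of degree 10 over $\mathcal M_{10}$ has Kodaira dimension zero.*

### 6.1. The manifolds

Let $C\subset\mathbb P^{27}$ be a smooth curve of genus 10, embedded by a complete linear system of degree 37. Then $\Lambda=\mathcal O_C(1)\otimes K_C^{-1}$ has degree 19. Thaddeus [Th, §§3, 5] constructs smooth projective 27-folds $M_1,\dots,M_9$ of rank two stable pairs with determinant $\Lambda$. They have the following properties.

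1. $M_1=\operatorname{Bl}_C\mathbb P^{27}$. Let $H$ be the hyperplane class and $D$ the exceptional divisor.
2. For $2\le i\le9$, $M_i$ is obtained from $M_{i-1}$ by a flip. It replaces a $\mathbb P^{i-1}$-bundle over $\operatorname{Sym}^iC$ by a $\mathbb P^{27-2i}$-bundle over $\operatorname{Sym}^iC$.
3. The nef cone of $M_9$ is spanned by $9H-8D$ and $\Theta=19H-17D$. In Thaddeus's notation these are $\mathcal O(1,8)$ and $\mathcal O(2,17)$.
4. The ray of $\Theta$ is pulled back from the moduli space $N$ of stable rank two bundles with determinant $\Lambda$. The map $M_9\to N$ is surjective, and its fibres are projective spaces.

Put $Y_C=M_1$ and $X_C=M_9$. Then
$$-K_{X_C}=28H-25D=(9H-8D)+\Theta,$$
so $X_C$ is Fano, as is well known (see for example [Zh]). By property 2, $X_C$ and $Y_C$ share an open set whose complement has codimension at least 2 in $X_C$ and at least 3 in $Y_C$.

Fix $k\ge0$ and put $Z_C=X_C\times\mathbb P^k$. We show that $Z_C$ has no model when $(C,\Lambda)$ is very general.

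**Lemma 7.** *The variety $Z_C$ determines $(C,\mathcal O_C(1))$ up to isomorphism.*

*Proof.* The variety $N$ is smooth of dimension 27 and Picard rank one. So $X_C\to N$ is birational and is not an isomorphism, and hence it contracts a divisor. Likewise $H$ defines a divisorial contraction of $Y_C$. Thus the primitive classes $H$ and $\Theta$ span the movable cone of $X_C$.

For $k>0$, the movable cone of $Z_C$ has one more extremal ray, generated by the hyperplane class $h$ of $\mathbb P^k$. Setting $h=0$ when $k=0$, we have
$$-K_{Z_C}=\tfrac1{17}H+\tfrac{25}{17}\Theta+(k+1)h .$$
The coefficients are distinct, so any isomorphism $Z_C\cong Z_{C'}$ preserves $H$ and $\Theta$. It therefore preserves $D$. The map given by $|H|$ sends the unique member of $|D|$ onto $C\subset\mathbb P^{27}$. ∎

### 6.2. Deformations

The Hilbert scheme $\mathcal H$ of these curves is smooth and irreducible, because $\mathcal O_C(1)$ is nonspecial. Apply Thaddeus's construction to the geometric generic curve and spread out. We obtain an irreducible variety $B$, étale over $\mathcal H$, and smooth projective families $\mathcal X,\mathcal Y\to B$ with fibres $X_{C_b}$ and $Y_{C_b}$. The two families share an open subscheme, with the above codimension bounds in every fibre.

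**Lemma 8.** *Every small deformation of $Z_{C_b}$ is pulled back from $\mathcal X\times\mathbb P^k\to B$ by a holomorphic map.*

*Proof.* By the completeness theorem [KS], it suffices to show that the Kodaira–Spencer map is onto. By the Künneth formula we may take $k=0$. Drop the subscripts.

For the blow-up $\pi:Y\to\mathbb P^{27}$ we have $R^i\pi_*T_Y=0$ for $i>0$, and an exact sequence
$$0\to\pi_*T_Y\to T_{\mathbb P^{27}}\to N_{C/\mathbb P^{27}}\to0 .$$
Since $H^1(T_{\mathbb P^{27}})=0$, the Kodaira–Spencer map $T_bB=H^0(N_{C/\mathbb P^{27}})\to H^1(T_Y)$ is onto.

Let $X^\circ$ be the common open set. By the codimension bounds and local cohomology, $H^1(T_Y)\to H^1(T_{X^\circ})$ is bijective and $H^1(T_X)\to H^1(T_{X^\circ})$ is injective. The Kodaira–Spencer maps of $\mathcal X$ and $\mathcal Y$ agree after restriction to $X^\circ$. Hence $T_bB\to H^1(T_X)$ is onto. ∎

### 6.3. Conclusion

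Define a dominant morphism
$$p:B\to\mathcal P,\qquad p(b)=\big(C_b,\ (\mathcal O_{C_b}(1)\otimes K_{C_b}^{-2})^{\otimes10}\big).$$

Up to isomorphism, only countably many pairs $(F,E)$ can occur in a model. For each of them, let $B_0\subset B$ be the set of $b$ such that $Z_{C_b}$ is a transverse zero locus of $E$. It suffices to show that $B_0$ is not Zariski dense.

Suppose it is dense. The variety $F$ is projective, and it is Cohen–Macaulay by Hochster–Roberts. So the transverse sections with Fano zero locus form a Zariski open set $U\subset H^0(F,E)$, and their zero loci form a smooth projective family over $U$. Consider
$$R=\{(s,p(b)): Z(s)\cong Z_{C_b}\}\subset U\times\mathcal P .$$
This set is constructible, because the isomorphism scheme of two anticanonically polarized families is of finite type.

By Lemma 7, $R\to U$ is injective. By Lemma 8, through each point of $R$ there passes the graph, contained in $R$, of a holomorphic map defined on an analytic open subset of $U$. Hence, over a dense Zariski open subset of $U$, the set $R$ is the graph of a morphism $\varphi$ to $\mathcal P$.

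Each of the local holomorphic maps agrees with $\varphi$ on a dense subset of its domain. By continuity, $p(B_0)$ lies in the closure of the image of $\varphi$. Since $p(B_0)$ is dense, $\varphi$ is dominant. So $\mathcal P$ is unirational, which contradicts the theorem of Farkas and Verra.

Therefore, for very general $b$, the Fano manifold $Z_{C_b}$ of dimension $27+k$ has no model. ∎
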